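\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Zcal}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title[Nodal domains that are not cells]{Nodal domains that are not cells and a question of Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yau asked whether one can find an infinite sequence of Laplace eigenfunctions whose nodal domains are all cells. We show that the answer is negative for the Dirichlet problem on certain smooth bounded domains in $\R^n$, for each $n\geq 4$. In each even dimension $n\geq 6$, we construct a domain diffeomorphic to a ball on which no eigenfunction has more than one contractible nodal domain.
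\end{abstract}

\section{Introduction}

Antonios Melas \cite{Melas} proved that the nodal line of a second Dirichlet eigenfunction of a smooth convex planar domain joins two boundary points, and so cuts the domain into two cells. After recalling this theorem in Problem 45 of \cite{Yau}, Shing-Tung Yau asked about the nodal topology of higher eigenfunctions. In particular, he asked whether one can find an infinite sequence of eigenfunctions whose nodal domains are cells. Separation of variables provides such a sequence on a box, on a round ball, and on each convex solid of revolution. We show that such a sequence need not exist, even on a smoothly embedded ball.

Throughout, a nodal domain of a real eigenfunction $u$ on $\Omega$ is a connected component of $\{x\in\Omega : u(x)\neq 0\}$. The only property of a cell that we use is that it is contractible.

\begin{thm}\label{thm:ball}
Let $n\geq 6$ be even and let $\epsilon>0$. There exists a domain $\Omega\subset\R^n$ with smooth boundary such that:
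\begin{enumerate}
\item The closure of $\Omega$ is diffeomorphic to the closed ball, and
\[
\{|x|<1-\epsilon\}~\subset~\Omega~\subset~\{|x|<1+\epsilon\}.
\]
\item Each Dirichlet eigenfunction of $\Omega$ has at most one contractible nodal domain.
\end{enumerate}
In particular, the first eigenfunction is the only one whose nodal domains are all cells.
\end{thm}

If the domain is not required to be a ball, then there are examples in more dimensions and the conclusion is stronger.

\begin{thm}\label{thm:torus}
For each $n\geq 4$, there exists a smooth bounded domain in $\R^n$, diffeomorphic to $S^1\times S^1\times\R^{n-2}$, on which each nodal domain of each Dirichlet eigenfunction has infinite fundamental group.
\end{thm}

Smoothness of the boundary matters in these statements. If one deletes from a box with simple spectrum a point that lies on no nodal set, then each eigenfunction acquires a punctured nodal domain. There are also easy examples among closed manifolds, such as the generic flat torus. We know of no earlier example among smooth Euclidean domains.

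Earlier constructions of eigenfunctions with unexpected nodal topology, such as \cite{Fournais}, \cite{Kennedy}, and \cite{EPS}, control finitely many eigenfunctions. Nodal components of many topological types are also known to occur in random combinations of eigenfunctions \cite{Canzani-Sarnak}. Yau's question requires control of every eigenfunction of high energy on one fixed domain.

Our method does not decide the question within the class of convex domains. There it gives the following.

\begin{thm}\label{thm:convex}
Let $n\geq 4$. There exist strictly convex domains in $\R^n$, arbitrarily close to the round ball in the $C^\infty$ topology, on which each real orthonormal basis of Dirichlet eigenfunctions has a subsequence of density one whose members have no contractible nodal domain.
\end{thm}

Each of our domains is a generic member of a family of domains invariant under a group $G$ that is a circle or a finite extension of a circle (see \S\ref{sec:prelim}). In \S\ref{sec:variation} we compute how the normal derivative of an eigenfunction responds to a deformation of the boundary. We use this in \S\ref{sec:spectra} to separate the spectra attached to different characters of $G$, and in \S\ref{sec:zeros} to show that the complex eigenfunctions of nonzero weight vanish only in codimension two. In \S\ref{sec:nodal} we identify a nodal domain with a thickened fiber of a bundle over the circle, and we deduce Theorems \ref{thm:torus} and \ref{thm:convex}. In \S\ref{sec:knot} we build an invariant ball in $\C^k$ that meets each coordinate hyperplane in a knotted disc, and we prove Theorem \ref{thm:ball}.

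The study of generic spectra goes back to Micheletti \cite{Micheletti} and Uhlenbeck \cite{Uhlenbeck}. Jung and Zelditch \cite{Jung-Zelditch} discovered that generic circle symmetry controls the nodal domains of all non-invariant eigenfunctions, and Cianci, Judge, Lin, and Sutton \cite{CJLS} extended this to free torus actions. We use the scheme of those two papers: separate the weights, make zero a regular value, and then argue topologically. They vary the metric of a closed manifold, whereas here only the boundary may move. To handle this, we use Henry's method of rapidly oscillating deformations and his form of the transversality argument \cite{Henry}. Pereira \cite{Pereira} applied these tools to generic irreducibility of eigenspaces on symmetric domains, and we claim no novelty for the results of \S\ref{sec:spectra}. The knots in \S\ref{sec:knot} are relatives of Zeeman's twist-spun knots \cite{Zeeman} and of the counterexamples to the generalized Smith conjecture \cite{Giffen} \cite{Sumners}. The main new point is that such knots obstruct contractibility for all weights at once.

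\begin{remk}
Besides the convex case, we leave open the dimensions $n\leq 3$, and the analogue of Theorem \ref{thm:ball} for $n=4$ and for odd $n$.
\end{remk}

\section{Preliminaries}\label{sec:prelim}

Write $\R^n=\C^k\times\R^l$ with $k\geq 2$. Fix positive integers $a_1,\ldots,a_k$ whose greatest common divisor is one, and let $T=\R/2\pi\Z$ act by
\[
\theta\cdot(z,y)~=~(e^{ia_1\theta}z_1,\ldots,e^{ia_k\theta}z_k,y).
\]
Let $\sigma_j$ be the involution that changes the sign of $z_j$. Its fixed set is $H_j=\{z_j=0\}$. We let $G$ denote either $T$ or the abelian group generated by $T$ and $\sigma_1,\ldots,\sigma_k$. The set $Y$ of points with nontrivial stabilizer in $G$ is a finite union of linear subspaces contained in $\bigcup H_j$, and so it has codimension at least two. Unless we say otherwise, `invariant' means $G$-invariant.

Fix a connected, bounded, invariant domain $\Omega_0$ with smooth boundary and outward unit normal $\nu$. For small $\delta>0$, let $\Vcal$ be the set of smooth invariant functions $V:\partial\Omega_0\to(-\delta,\delta)$. It is an open subset of a separable Fr\'echet space, and hence it is a Baire space. Let $\Omega_V$ be the domain bounded by $\{x+V(x)\nu(x)\}$. If $\beta$ is a fixed cutoff function with small support and $\beta(0)=1$, then
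\begin{equation}\label{eqn:diffeo}
x+s\nu(x)~\longmapsto~x+\big(s+\beta(s)V(x)\big)\nu(x)
\end{equation}
extends by the identity to an equivariant diffeomorphism $\overline{\Omega}_0\to\overline{\Omega}_V$. We often write $\Omega$ for $\Omega_V$ and $\nu$ for its outward normal.

Let $\Delta$ be the nonnegative Laplacian. Given a character $\chi:G\to U(1)$, we say that a function $\psi$ has \emph{type} $\chi$ if $\psi(\gamma x)=\chi(\gamma)\psi(x)$ for each $\gamma\in G$. The \emph{weight} of $\chi$ is the integer $m$ such that $\chi(\theta)=e^{im\theta}$ on $T$. The space $L^2(\Omega,\C)$ is the orthogonal sum of the types. We let $\Delta_\chi$ denote the restriction of the Dirichlet Laplacian to functions of type $\chi$. By the min-max principle, its eigenvalues $\lambda_{\chi,1}\leq\lambda_{\chi,2}\leq\cdots$ are continuous functions on $\Vcal$.

We will often use unique continuation in the following form. If a solution of $\Delta h=\lambda h$ on a connected open set has zero Cauchy data on a smooth open piece of the boundary, then $h=0$. Indeed, the extension by zero across that piece is a solution and hence is real-analytic. In particular, the normal derivative of a Dirichlet eigenfunction is nonzero on a dense open subset of $\partial\Omega$.

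Let $X$ be the vector field that generates $T$, and let $X^\flat$ be the dual 1-form. On $\{z\neq 0\}$ define $\alpha=X^\flat/|X|^2$.

\begin{lem}\label{lem:twist}
Let $\Gamma_0$ be the set of points of $\partial\Omega\setminus Y$ at which the pullback of $d\alpha$ to $\partial\Omega$ is nonzero. Then $\Gamma_0$ is open, invariant, and nonempty.
\end{lem}

\begin{proof}
Only the last claim needs proof. Write $z_j=r_je^{i\theta_j}$. The form $\omega=dX^\flat=2\sum a_jr_j\,dr_j\wedge d\theta_j$ is symplectic on $\C^k$. The vector fields $R=\sum r_j\partial_{r_j}$ and $Z=\sum a_j^{-1}\partial_{\theta_j}$ satisfy
\[
\omega(R,\cdot)=2X^\flat,\qquad \omega(Z,\cdot)=-2R^\flat,\qquad \omega(R,Z)=2|z|^2.
\]
Thus, for $z\neq 0$, the Euclidean orthogonal complement $L$ of $\{R,X\}$ in $\C^k$ is the symplectic complement of a symplectic plane. Since $k\geq 2$, the form $d\alpha|_L=|X|^{-2}\omega|_L$ is nonzero. At a point of $\overline{\Omega}$ where $|z|$ is largest, $R$ is normal to $\partial\Omega$, and so $L$ is tangent to $\partial\Omega$. Each nearby point of $\partial\Omega\setminus Y$ lies in $\Gamma_0$.
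\end{proof}

We end this section by checking that each weight accounts for a negligible part of the spectrum.

\begin{lem}\label{lem:Weyl}
Let $G=T$. For each $\chi$, the number of eigenvalues of $\Delta_\chi$ below $\lambda$ is $o(\lambda^{n/2})$.
\end{lem}

\begin{proof}
The Dirichlet heat kernel lies between zero and the Euclidean heat kernel. Hence
\[
\operatorname{tr}e^{-t\Delta_\chi}~\leq~\frac{(4\pi t)^{-n/2}}{2\pi}\int_T\int_\Omega e^{-|\theta\cdot x-x|^2/4t}\,dx\,d\theta,
\]
and this is $o(t^{-n/2})$ by dominated convergence. Take $t=1/\lambda$.
\end{proof}

\section{Variation of the boundary}\label{sec:variation}

\subsection{First variation formulas}

Consider a path $t\mapsto\Omega_{V+tV'}$. A dot will denote the derivative at $t=0$. The normal velocity of the boundary at $t=0$ is a smooth, real, invariant function $v$ on $\partial\Omega$, and each such function arises from some $V'$.

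We use the standard perturbation theory of the Dirichlet problem, obtained by pulling back to a fixed domain with equivariant diffeomorphisms (see \cite{Henry} and Chapter VII of \cite{Kato}). A simple eigenvalue of $\Delta_\chi$, a suitably chosen unit eigenfunction, and the reduced resolvent depend smoothly on $V$. Along a path as above, a multiple eigenvalue splits into analytic branches whose derivatives are the eigenvalues of Hadamard's Hermitian form
\begin{equation}\label{eqn:Hadamard}
(\psi,\psi')~\longmapsto~-\int_{\partial\Omega}v\,\partial_\nu\psi\,\overline{\partial_\nu\psi'}
\end{equation}
on the eigenspace.

Let $\lambda$ be a Dirichlet eigenvalue of $\Omega$, and let $E$ be its full eigenspace. By the Fredholm alternative, for each $\phi\in C^\infty(\partial\Omega)$ there is a unique $P\phi\in C^\infty(\overline{\Omega})$ such that
\[
P\phi|_{\partial\Omega}=\phi,\qquad (\Delta-\lambda)P\phi\in E,\qquad P\phi\perp E.
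\]
Define $\Lambda\phi=\partial_\nu P\phi$. The operators $P$ and $\Lambda$ commute with $G$ and with complex conjugation. The Dirichlet-to-Neumann operator $\Lambda$ is a classical pseudodifferential operator of order one with principal symbol $|\xi|$. See \S 7.11 and Appendix 12.C of \cite{Taylor}. The zeroth order term $\lambda$ does not affect the principal symbol, and the finite dimensional space $E$ contributes only a smoothing operator.

We identify the moving boundary with $\partial\Omega$ along the normal lines of $\partial\Omega$. Let $\kappa$ be the sum of the principal curvatures of $\partial\Omega$.

\begin{lem}\label{lem:variation}
Let $h_t$ be a family of functions, smooth near the moving boundary, such that $h_t$ and $\Delta h_t$ vanish on that boundary. Let $g_t=\partial_\nu h_t$. Then on $\partial\Omega$ we have
\[
\dot h=-vg\qquad\text{and}\qquad \dot g=\partial_\nu\dot h-\kappa vg.
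\]
In particular, if $\psi_t$ is a unit eigenfunction for a simple eigenvalue of $\Delta_\chi$ and $f_t=\partial_\nu\psi_t$, then for some $c\in\R$
\begin{equation}\label{eqn:f-dot}
\dot f~=~-\Lambda(vf)-\kappa vf+icf.
\end{equation}
\end{lem}

\begin{proof}
The first formula is the derivative of the boundary condition. The chain rule gives $\dot g=\partial_\nu\dot h+v\,\partial_\nu^2h+\nabla h\cdot\dot\nu$. The last term vanishes because $\dot\nu$ is tangent to $\partial\Omega$, and $h=\Delta h=0$ on $\partial\Omega$ implies that $\partial_\nu^2h=-\kappa g$.

We have $(\Delta-\lambda)\dot\psi=\dot\lambda\psi$. Thus $\dot\psi+P(vf)$ vanishes on $\partial\Omega$ and is mapped into $E$ by $\Delta-\lambda$. It therefore lies in $E$, and since it has type $\chi$, it is a multiple of $\psi$. The coefficient is imaginary because $\|\psi_t\|=1$.
\end{proof}

\subsection{Rapidly oscillating deformations}

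The next lemma is used in both \S\ref{sec:spectra} and \S\ref{sec:zeros}.

\begin{lem}\label{lem:oscillate}
Let $f,g\in C^\infty(\partial\Omega)$ have types whose weights are $m>0$ and $m'\geq 0$ respectively. Let $\Gamma\subset\Gamma_0$ be an invariant open set on which $f$ and $g$ do not vanish. For real invariant $v\in C_c^\infty(\Gamma)$ define
\[
Sv~=~f^{-1}\Lambda(fv)-g^{-1}\Lambda(gv)~\in~C^\infty(\Gamma).
\]
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $|f|=|g|$ on $\Gamma$, and $v\mapsto\Re(Sv)$ has finite rank;
\item[(b)] $g/f$ is real on $\Gamma$, $m=m'$, and $v\mapsto\Im(Sv)$ has finite rank.
\end{enumerate}
Then $g/f$ is locally constant on $\Gamma$.
\end{lem}

\begin{proof}
First, let $A$ be a classical pseudodifferential operator of order $-1$ on $\Gamma$ that has finite rank on invariant functions. We claim that its principal symbol $\sigma_A$ vanishes at each covector $\xi\neq 0$ with $\xi(X)=0$. Since $G$ acts freely on $\Gamma$, there is a real invariant function $\rho$ whose differential at the base point is $\xi$. Let $\beta$ be an invariant cutoff that equals one at this point and is supported where $d\rho\neq 0$. As $\tau\to\infty$, we have locally uniformly
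\[
\tau A(\beta e^{i\tau\rho})~=~e^{i\tau\rho}\beta\,\sigma_A(d\rho)+O(\tau^{-1}).
\]
These functions tend to zero as distributions. They lie in a finite dimensional space, and so they tend to zero pointwise. The claim follows.

Locally, write $f=e^\phi$ and $g=e^{\phi'}$, and let $\Phi=\Im\phi$ and $\Phi'=\Im\phi'$. Modulo operators of order $-2$,
\begin{equation}\label{eqn:conjugate}
e^{-\phi}\Lambda e^{\phi}~=~\Lambda+[\Lambda,\phi]+\tfrac12[[\Lambda,\phi],\phi].
\end{equation}
Commutators of $\Lambda$ with real functions are real operators. The operator $[[\Lambda,\phi_1],\phi_2]$ has order $-1$. Its principal symbol at a unit covector $\xi$ is $-Q_\xi(d\phi_1,d\phi_2)$, where
\[
Q_\xi(p,q)~=~\langle p,q\rangle-\langle p,\xi\rangle\langle q,\xi\rangle
\]
is the Hessian of $|\xi|$. Write $d\Phi=m\alpha+\eta$ and $d\Phi'=m'\alpha+\eta'$ on $\Gamma$. Then $\eta$ and $\eta'$ annihilate $X$. The covectors on $\Gamma$ that annihilate $X$ are orthogonal to $\alpha$, and they form a space of dimension $n-2\geq 2$. Below, $\xi$ ranges over the unit sphere of this space.

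In case (a) we have $\Re\phi=\Re\phi'$. By \eqref{eqn:conjugate}, the real part of $S$ has order $-1$, and the claim gives $Q_\xi(d\Phi,d\Phi)=Q_\xi(d\Phi',d\Phi')$. That is,
\[
\frac{m^2-m'^2}{|X|^2}+|\eta|^2-|\eta'|^2~=~\langle\eta-\eta',\xi\rangle\,\langle\eta+\eta',\xi\rangle .
\]
Choosing $\xi\perp\eta-\eta'$ shows that the left side is zero. Hence the right side vanishes for each $\xi$, and so $\eta=\pm\eta'$ at each point. It follows that $m=m'$. On the open set where $\eta\neq\eta'$, the form $2m\alpha=d\Phi+d\Phi'$ is closed. Since $\Gamma\subset\Gamma_0$, this set is empty. Thus $d\phi=d\phi'$.

In case (b) we have $d\Phi=d\Phi'$, and $s=\log|g/f|$ satisfies $ds(X)=0$. By \eqref{eqn:conjugate}, the imaginary part of $S$ has order $-1$, and the claim gives $Q_\xi(d\Phi,ds)=0$. That is,
\[
\langle\eta,ds\rangle~=~\langle\eta,\xi\rangle\,\langle ds,\xi\rangle .
\]
Choosing $\xi\perp ds$ shows that the left side is zero, and hence at each point either $\eta=0$ or $ds=0$. On the open set where $ds\neq 0$, the form $m\alpha=d\Phi$ is closed. Again this set is empty.
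\end{proof}

\section{The spectra of the $\Delta_\chi$ are generically simple and disjoint}\label{sec:spectra}

\begin{prop}\label{prop:simple}
For each $\chi$ and $j$, the set of $V\in\Vcal$ for which $\lambda_{\chi,j}$ is a simple eigenvalue of $\Delta_\chi$ is open and dense.
\end{prop}

\begin{proof}
Openness follows from the continuity of the eigenvalues. Given a nonempty open subset of $\Vcal$, choose $V$ in it that minimizes the multiplicity of $\lambda_{\chi,j}$. This eigenvalue does not split near $V$, and so \eqref{eqn:Hadamard} is a multiple of the inner product for each $v$. If the eigenspace contained orthonormal functions $\psi$ and $\psi'$, then the invariant function $\partial_\nu\psi\,\overline{\partial_\nu\psi'}$ would be orthogonal to each invariant function, and hence would vanish. This contradicts unique continuation.
\end{proof}

\begin{prop}\label{prop:disjoint}
Let $\chi\neq\chi'$ have weights $m>0$ and $m'\geq 0$. For each $i$ and $j$, the set of $V\in\Vcal$ for which $\lambda_{\chi,i}\neq\lambda_{\chi',j}$ is open and dense.
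\end{prop}

\begin{proof}
The set is open. If it were not dense, then by Proposition \ref{prop:simple} there would be a nonempty open set on which the two eigenvalues are simple and equal. Let $\psi$ and $\psi'$ be the unit eigenfunctions, and let $f$ and $g$ be their normal derivatives. By \eqref{eqn:Hadamard}, we have $|f|^2=|g|^2$ on $\partial\Omega_V$ for each $V$ in this open set.

Fix such a $V$, and let $\Gamma=\Gamma_0\cap\{f\neq 0\}$. This set is nonempty by Lemma \ref{lem:twist}. Differentiating $|f|^2=|g|^2$ gives $\Re(\dot f/f-\dot g/g)=0$ on $\Gamma$, and so \eqref{eqn:f-dot} gives $\Re(Sv)=0$ for each $v$. By Lemma \ref{lem:oscillate}, we have $g=cf$ on an open subset of $\partial\Omega$ for some constant $c$. Unique continuation implies that $\psi'=c\psi$, which is impossible because $\chi\neq\chi'$.
\end{proof}

\begin{coro}\label{coro:real}
For each $V$ in a residual subset of $\Vcal$, each real Dirichlet eigenfunction $u$ of $\Omega_V$ is either $T$-invariant or the real part of an eigenfunction of some $\Delta_\chi$ of positive weight.
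\end{coro}

\begin{proof}
Intersect the countably many sets of Proposition \ref{prop:disjoint}. Decompose $u=\sum u_\chi$ into types. Since $u$ is real, we have $u_{\overline{\chi}}=\overline{u_\chi}$. If $u_\chi\neq 0$ for some $\chi$ of positive weight, then the other components of nonnegative weight vanish, and so $u=\Re(2u_\chi)$.
\end{proof}

\section{Generic regularity of zero sets}\label{sec:zeros}

In this section we prove the following.

\begin{thm}\label{thm:regular}
For each $V$ in a residual subset of $\Vcal$, if $\chi$ has positive weight and $\psi$ is an eigenfunction of $\Delta_\chi$, then $0\in\C$ is a regular value of the restriction of $\psi$ to $\Omega_V\setminus Y$.
\end{thm}

Fix $\chi$ of positive weight, an index $j$, and a closed ball $K\subset\R^n\setminus Y$. Let $\Ucal\subset\Vcal$ be an open set on which $K\subset\Omega_V$, the eigenvalue $\lambda=\lambda_{\chi,j}$ is simple, and a unit eigenfunction $\psi=\psi_V$ has been chosen to depend smoothly on $V$.

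For $x$ near $K$, let $\delta_x$ be the measure of type $\chi$ on the orbit $Gx$ that satisfies $\langle h,\delta_x\rangle=h(x)$ for each continuous $h$ of type $\chi$. It is nonzero because the orbit is free. Let $w$ be the solution of type $\chi$ of
\begin{equation}\label{eqn:Green}
(\Delta-\lambda)w=\delta_x-\overline{\psi(x)}\,\psi,\qquad w|_{\partial\Omega}=0,\qquad \langle w,\psi\rangle=0.
\end{equation}
This reduced Green function is integrable, and away from $Gx$ it is smooth up to the boundary and depends smoothly on $(V,x)$. Set $f=\partial_\nu\psi$ and $g=\partial_\nu w$. If $\psi(x)=0$, then Green's formula, together with $(\Delta-\lambda)\dot\psi=\dot\lambda\psi$ and $\dot\psi|_{\partial\Omega}=-vf$, gives
\begin{equation}\label{eqn:psi-dot}
\dot\psi(x)~=~\langle\dot\psi,(\Delta-\lambda)w\rangle~=~\int_{\partial\Omega}v\,f\,\overline{g}.
\end{equation}

For $\zeta\in U(1)$, define the invariant function
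\[
F(V,x,\zeta)~=~\Im(\zeta f\overline{g}).
\]
Using \eqref{eqn:diffeo}, we regard it as an element of $C^\infty(\partial\Omega_0)$. Let $\Zcal$ be the closed subset of $\Ucal\times K\times U(1)$ on which $\psi_V(x)=0$ and $F(V,x,\zeta)=0$. By \eqref{eqn:psi-dot}, if $x\in K$ is a zero of $\psi_V$, then the real-linear map $v\mapsto\dot\psi(x)$ is onto $\C$ unless $(V,x,\zeta)\in\Zcal$ for some $\zeta$.

\begin{lem}\label{lem:rank}
At each point of $\Zcal$, the derivative of $F$ with respect to $V$ has infinite rank.
\end{lem}

\begin{proof}
Replacing $\psi$ by $\zeta\psi$ does not change $w$, and so we may assume that $\zeta=1$. Then $f\overline{g}$ is real.

Note that $g$ is not a constant multiple $cf$ on any nonempty open subset of $\partial\Omega$. Otherwise, unique continuation would give $w=c\psi$ on the connected set $\Omega\setminus Gx$. Since $w$ is integrable, this would contradict \eqref{eqn:Green}. In particular, $\Gamma=\Gamma_0\cap\{fg\neq 0\}$ is nonempty.

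Since $\psi(x)=0$, the derivative of \eqref{eqn:Green} is $(\Delta-\lambda)\dot w=\dot\lambda w-\overline{\dot\psi(x)}\,\psi$. Thus $\dot w+P(vg)$ vanishes on $\partial\Omega$ and is mapped by $\Delta-\lambda$ into the span of $w$ and $\psi$. It therefore lies in a finite dimensional space that does not depend on $v$. By Lemma \ref{lem:variation}, modulo maps of finite rank in $v$,
\[
\dot f\equiv-\Lambda(vf)-\kappa vf\qquad\text{and}\qquad\dot g\equiv-\Lambda(vg)-\kappa vg.
\]
Because $F$ vanishes at the given point, its derivative does not depend on how the boundaries are identified. Since $f\overline{g}$ is real, we obtain on $\Gamma$
\[
\dot F~=~f\overline{g}\;\Im\big(\dot f/f-\dot g/g\big)~\equiv~-f\overline{g}\;\Im(Sv).
\]
If $v\mapsto\dot F$ had finite rank, then Lemma \ref{lem:oscillate} would imply that $g/f$ is locally constant on $\Gamma$. We have excluded this.
\end{proof}

\begin{lem}\label{lem:meagre}
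The projection of $\Zcal$ to $\Ucal$ is meagre.
\end{lem}

\begin{proof}
Fix a point of $\Zcal$. By Lemma \ref{lem:rank}, there is an $(n+2)$-dimensional space $L$ of variations of $V$ and a continuous linear map $\ell:C^\infty(\partial\Omega_0)\to\R^{n+2}$ such that the derivative of $\ell\circ F$ along $L$ is invertible at this point. It remains invertible on a closed neighborhood $\mathcal{N}$ of the point.

By the implicit function theorem, for each $V$, the part of $\Zcal\cap\mathcal{N}$ that lies over $V+L$ is contained in a $C^1$ manifold of dimension $\dim(K\times U(1))=n+1$. Hence its projection has measure zero in $V+L$. Thus the projection of $\Zcal\cap\mathcal{N}$ to $\Ucal$ has empty interior. It is closed because $K\times U(1)$ is compact. Countably many such neighborhoods cover $\Zcal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\mathcal{B}$ be the set of $V\in\Ucal$ such that $\psi_V$ has a zero in $K$ at which $d\psi_V$ is not surjective. This set is closed in $\Ucal$.

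Suppose that $V$ is not in the projection of $\Zcal$. Then $v\mapsto\dot\psi(x)$ is surjective at each zero $x\in K$. By compactness, there is a finite dimensional space $L$ of variations such that $0$ is a regular value of $(V',x)\mapsto\psi_{V+V'}(x)$ on a neighborhood of $\{0\}\times K$ in $L\times\R^n$. Parametric transversality implies that $V+V'\notin\mathcal{B}$ for almost every small $V'\in L$. By Lemma \ref{lem:meagre}, such $V$ are dense, and so $\mathcal{B}$ is nowhere dense.

Countably many choices of $(\chi,j,K,\Ucal)$ account for all simple eigenvalues of positive weight and all points of $\Omega_V\setminus Y$. The theorem now follows from Proposition \ref{prop:simple}.
\end{proof}

\section{Nodal domains}\label{sec:nodal}

We will call $\Omega=\Omega_V$ \emph{generic} if it satisfies the conclusions of Corollary \ref{coro:real} and Theorem \ref{thm:regular}. The corresponding $V$ are dense in $\Vcal$.

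\begin{prop}\label{prop:fiber}
Let $\Omega$ be generic, and let $\psi$ be an eigenfunction of some $\Delta_\chi$ of weight $m>0$. Let $U=\{x\in\Omega:\psi(x)\neq 0\}$, and let $W$ be a nodal domain of $\Re\psi$.
\begin{enumerate}
\item If $O\subset\Omega$ is open and connected, then $O\cap U$ is connected and the map $\pi_1(O\cap U)\to\pi_1(O)$ is surjective.
\item We have $T\cdot W=U$, and there is an exact sequence
\[
1\longrightarrow\pi_1(W)\longrightarrow\pi_1(U)\longrightarrow\Z\longrightarrow 0.
\]
\item If $\psi$ has a zero in $\Omega\setminus Y$, then the subgroup of $T$ of order $m$ preserves $W$.
\end{enumerate}
\end{prop}

\begin{proof}
The zero set of $\psi$ is contained in the union of $Y$ and a submanifold of codimension two. A path in general position avoids it, and this proves (1).

The rotation by $\pi/m$ changes the sign of $\psi$, and so we may assume that $\Re\psi>0$ on $W$. The map $p=\psi/|\psi|:U\to U(1)$ satisfies $p(\theta\cdot x)=e^{im\theta}p(x)$. Hence $p$ is a submersion, and the action defines a diffeomorphism
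\[
\left(-\tfrac{\pi}{2m},\tfrac{\pi}{2m}\right)\times p^{-1}(1)~\longrightarrow~\{\Re\psi>0\}.
\]
Thus $W$ is the product of an interval and a component $\Sigma$ of $p^{-1}(1)$. The $T$-orbits of the components of $p^{-1}(1)$ are open, they cover $U$, and any two are equal or disjoint. Since $U$ is connected, we have $U=T\cdot\Sigma$. Let $C\subset T$ be the stabilizer of $\Sigma$. Its order $d$ divides $m$, and $U=T\times_C\Sigma$ is a bundle over the circle $T/C$ with fiber $\Sigma$. The homotopy sequence of this bundle gives (2).

The map $p$ is the composition of $U\to T/C$ and a covering of degree $m/d$. If $\psi$ has a zero in $\Omega\setminus Y$, then this zero is regular, and so $p$ has degree one on a small loop around the zero set. Hence $d=m$, which gives (3).
\end{proof}

We will also use the classical fact that a group of prime order cannot act freely on a contractible manifold. The quotient would be a finite dimensional classifying space for a group that has nonzero cohomology in infinitely many degrees.

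\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $k=2$, $a_1=a_2=1$, and $G=T$. Let
\[
\Omega_0~=~\left\{(z,y)\,:\,(|z_1|-1)^2+(|z_2|-1)^2+|y|^2<\tfrac14\right\},
\]
and let $\Omega$ be generic. Then $\pi_1(\Omega)=\Z^2$, and each $T$-orbit represents $(1,1)$. It suffices to show that $\pi_1(W)\to\pi_1(\Omega)$ is nontrivial for each nodal domain $W$ of each eigenfunction $u$.

If $u$ is $T$-invariant, then $W$ contains an orbit and the claim follows. Otherwise $u=\Re\psi$ as in Proposition \ref{prop:fiber}. If $\pi_1(W)$ had trivial image, then the surjection $\pi_1(U)\to\Z^2$ would factor through $\Z$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Take $k=2$, $a_1=a_2=1$, and $G=T$, so that $Y=\{z=0\}$. Let $\Omega_0$ be the unit ball, and let $\Omega_V$ be generic with $V$ small in $C^\infty$. Then $\Omega_V$ is strictly convex. By Lemma \ref{lem:Weyl} and Weyl's law, the members of an eigenbasis that have the form $\Re\psi$, with $\psi$ of weight $m\geq 2$, form a subsequence of density one.

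Since $Y$ has codimension four, $\Omega_V\setminus Y$ is simply connected. Thus such a $\psi$ has a zero in $\Omega_V\setminus Y$, for otherwise $\psi/|\psi|$ would have degree $m$ on a null-homotopic orbit. By Proposition \ref{prop:fiber}, the subgroup of order $m$ preserves each nodal domain $W$. It acts freely on $W$ because $\psi$ vanishes on $Y$. Therefore $W$ is not contractible.
\end{proof}

\section{Knotted hyperplane sections}\label{sec:knot}

In this section $\R^n=\C^k$ with $k\geq 3$. We take $(a_1,\ldots,a_k)=(2,3,\ldots,3)$, and we let $G$ be generated by $T$ and $\sigma_1,\ldots,\sigma_k$. We first construct the domain $\Omega_0$, and then we prove Theorem \ref{thm:ball}.

\begin{prop}\label{prop:knot}
For each $\epsilon>0$, there is a smooth invariant domain $\Omega_0$ with $\{|z|<1\}\subset\Omega_0\subset\{|z|<1+\epsilon\}$ such that $\overline{\Omega}_0$ is diffeomorphic to the closed ball and $\pi_1(\Omega_0\setminus H_j)$ is nonabelian for each $j$.
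\end{prop}

\begin{proof}
Let $B$ be the closed unit ball, and let
\[
M~=~\{z\,:\,1\leq|z|<1+\epsilon,\ z_1\cdots z_k\neq 0\}.
\]
The group $G$ acts freely on $M$. Thus $\pi:M\to M/G$ is a principal $G$-bundle over a manifold with boundary whose dimension is $2k-1\geq 5$. We will attach to $B$ the preimages of two handles in $M/G$.

Choose a small half-ball in $M/G$ centered on the boundary, and a section of $\pi$ over it. In this half-ball choose a properly embedded arc with both ends on $\partial M/G$, and let $N_1$ be a thin tubular neighborhood of the arc. Let $D_1=B\cup\pi^{-1}(N_1)$, and let $M_1$ be the closure in $M$ of $M\setminus\pi^{-1}(N_1)$. Here and below, we round corners in the quotient, so that invariance is preserved.

Using the section, choose a loop $\gamma$ in $\partial M_1$, based at a point $q\in\partial M$, that stays over the half-ball and runs once over the handle. It is null-homotopic in $M$. Let $\mu$ be a loop in $\partial M\cap\partial M_1$, based at $q$, that is homotopic in $\partial M$ to $t\mapsto e^{it}q$. It winds once around each $H_j$. The loop
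\[
\rho~=~\mu\,\gamma\,\mu^{-1}\gamma^{-2}
\]
is null-homotopic in $M$. It is also null-homotopic in $M_1$, because the preimage of the arc has codimension $2k-2\geq 4$.

Project a null-homotopy to $M_1/G$. Since this manifold has dimension at least five, we can perturb the projection to a properly embedded disc. By the covering homotopy property, this disc lifts to a disc in $M_1$ whose boundary is homotopic to $\rho$ in $\partial M_1$. Let $N_2$ be a thin tubular neighborhood of the disc in $M_1/G$. Set $D=D_1\cup\pi^{-1}(N_2)$, and let $\Omega_0$ be the interior of $D$.

Let $s$ be the number of components of $G$. Up to homotopy, $D_1$ is obtained from $B$ by attaching $s$ cylinders $T\times e^1$, and $D$ is obtained from $D_1$ by attaching $s$ solid tori $T\times e^2$. The attaching maps are $T$-equivariant. The $i$th cylinder contributes a generator $\gamma_i$, a translate of $\gamma$, and the relation that $\gamma_i$ commutes with the class of a $T$-orbit. Each element of $G$ acts on $\partial M$ by a map homotopic to the identity, and $\pi_1(\partial M)=\Z^k$ is abelian. Hence each translate of $\mu$ represents $\mu$, and the $i$th solid torus contributes the relation $\mu\gamma_i\mu^{-1}=\gamma_i^2$.

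The handles are disjoint from $H_j$. The group $\pi_1(B\setminus H_j)$ is infinite cyclic with generator $\mu$, and a $T$-orbit represents $\mu^{a_j}$. Van Kampen's theorem therefore gives
\[
\pi_1(\Omega_0\setminus H_j)~=~\left\langle\,\mu,\gamma_1,\ldots,\gamma_s~\middle|~[\mu^{a_j},\gamma_i]=1,\ \ \mu\gamma_i\mu^{-1}=\gamma_i^2\,\right\rangle .
\]
This group maps onto the semidirect product $\big(\Z/(2^{a_j}-1)\big)\rtimes\Z$ in which the generator of $\Z$ acts by doubling. Since $a_j\in\{2,3\}$, this product is nonabelian.

It remains to show that $D$ is a ball. In $\pi_1(D)$ the loop $\mu$ is trivial, and so the relations give $\gamma_i=1$. Thus $D$ is simply connected. For each $i$, the pair $(D,B)$ has four cells, which we denote by $e^1$, $T\times e^1$, $e^2$, and $T\times e^2$. The exponent sum of $\gamma$ in $\rho$ is $-1$, and so $\partial e^2=-e^1$ in the relative cellular chain complex. By equivariance, $\partial(T\times e^2)=\pm\,T\times e^1$. Hence $H_*(D,B)=0$, and $D$ is contractible.

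The product of a circle and a handle of index $i$ is a union of two handles of indices $i$ and $i+1$. Thus $D$ is built from handles of index at most three. Dually, $D$ is obtained from a collar of $\partial D$ by attaching handles of index at least $n-3\geq 3$, and so $\partial D$ is connected and simply connected. A compact contractible smooth manifold of dimension at least six with simply connected boundary is diffeomorphic to the closed ball (\cite{Milnor}, \S 9, Proposition A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $\Omega_0$ be given by Proposition \ref{prop:knot} with $\epsilon/2$ in place of $\epsilon$. Let $\Omega=\Omega_V$ be generic with $|V|<\epsilon/2$. Then part (1) holds. The diffeomorphism \eqref{eqn:diffeo} commutes with $\sigma_j$ and hence preserves $H_j$. Thus $\pi_1(\Omega\setminus H_j)$ is nonabelian for each $j$.

Let $u$ be a real eigenfunction. If $u$ is $T$-invariant, then so is each of its nodal domains. The subgroup of $T$ of order five acts freely away from the origin. Hence a contractible nodal domain must contain the origin, and there is at most one.

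Otherwise $u=\Re\psi$, where $\psi$ has type $\chi$ and positive weight. We claim that no nodal domain $W$ is contractible. Suppose to the contrary that $W$ is contractible. Then $\pi_1(U)=\Z$ by part (2) of Proposition \ref{prop:fiber}.

If $U$ were disjoint from $H_j$, then by part (1) of that proposition, $\pi_1(U)$ would map onto the nonabelian group $\pi_1(\Omega\setminus H_j)$. Therefore $U$ meets $H_j$ for each $j$. Because $H_j$ is $T$-invariant and $U=T\cdot W$, there is a point $x\in W\cap H_j$. Since $\sigma_j$ fixes $x$ and $\psi(x)\neq 0$, we have $\chi(\sigma_j)=1$. Thus $\sigma_j$ preserves $u$ and fixes a point of $W$, and so $\sigma_j(W)=W$.

It follows that $W$ is preserved by $\sigma_1\cdots\sigma_k$, which is the map $z\mapsto-z$. Since $\psi$ has nonzero weight, it vanishes at the origin, and so this involution acts freely on $W$. This contradicts the contractibility of $W$.
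\end{proof}

\end{document}
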